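\documentclass[12pt, a4paper]{amsart}
\usepackage{latexsym,amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title[The Hasse--Weil bound in every genus]
{The Hasse--Weil bound is sharp up to a constant in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Throughout, curves are smooth, projective and geometrically irreducible.
Let $N_q(g)$ be the largest value of $\#X(\F_q)$ as $X$ runs over the curves
of genus $g$ over $\F_q$, and put
$$D_q(g):=N_q(g)-q-1.$$
The Hasse--Weil bound says that $D_q(g)\leq 2g\sqrt q$. The basic question
about $N_q(g)$ is how far this is from the truth. Following Serre's lectures
\cite{Se}, it has mostly been studied with one of the two variables held fixed.

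Suppose first that $g$ is fixed. There are exact formulas for $g\leq 2$
(see \cite{Wat}, \cite{Se}), and there are tables such as the one of
J.~Top \cite{Top} for $g=3$ and $q<100$. For arbitrary fixed $g$,
Bergstr\"om, Howe, Lorenzo Garc\'{\i}a and Ritzenthaler \cite{BHLR} deduced from
Katz--Sarnak theory that $D_q(g)\sim 2g\sqrt q$ as $q\to\infty$.

Suppose next that $q$ is fixed. Write $A(q)$ and $A^-(q)$ for the upper and
the lower limit of $N_q(g)/g$. Drinfeld and Vl\u{a}du\c{t} \cite{DV} proved
$A(q)\leq\sqrt q-1$, and equality holds when $q$ is a square \cite{Ih},
\cite{TVZ}, \cite{GS}. For $q=p^{2m+1}$ with $m\geq1$, the towers of Bassa,
Beelen, Garcia and Stichtenoth \cite{BBGS} give $A(q)\geq p^m-1$.
Elkies, Howe, Kresch, Poonen, Wetherell and Zieve \cite{E6} showed that
$A^-(q)$ is at least a constant times $\log q$, and at least
$(\frac12-o(1))\sqrt q$ for squares $q$.

These asymptotic statements give no information when $q$ and $g$ grow
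together. The lower bound that \cite{BHLR} provides for all $q$ and all
$g\geq2$ is $D_q(g)\geq4\sqrt q-32$, which does not increase with $g$.
Quotients of the Hermitian curve attain the Hasse--Weil bound, but only in
special genera. Over $\F_{p^2}$, the genera much smaller than $p$ which they
supply depend on the divisors of numbers such as $p\pm1$.

We prove two results. The first determines the order of magnitude of $D_q(g)$
over all fields of square cardinality, with no relation imposed between $q$
and $g$.

\begin{thm}\label{square}
There is an absolute constant $c>0$ such that
$$q+1+c\,g\sqrt q\;\leq\;N_q(g)\;\leq\;q+1+2g\sqrt q$$
for every prime power $q$ which is a square and for every $g\geq0$.
\end{thm}

The second does the same for all finite fields of a given characteristic.

\begin{thm}\label{odd}
Let $p$ be a prime number.
\begin{enumerate}
\item There is a constant $c_p>0$ such that
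$N_q(g)\geq q+1+c_p\,g\sqrt q$ for every power $q$ of $p$ and every $g\geq0$.
For $q\neq p$ one may take $c_p=c/p^2$, with $c>0$ absolute.
\item If $q=p^{2m+1}$ with $m\geq1$, then $N_q(g)\geq2^{-17}p^mg$ for every
$g$. In particular $A^-(p^{2m+1})\geq2^{-17}p^m$.
\end{enumerate}
\end{thm}

So over the binary fields, for example, the Hasse--Weil estimate for
$D_q(g)$ never loses more than a bounded factor. What is new in both theorems
is the uniformity. For a fixed square $q$ and $g\to\infty$, the constant of
\cite{E6} is far better than ours. Likewise, the assertion about
$A^-(p^{2m+1})$ with a constant depending on $p$ can be obtained by combining
\cite{E6} with the Galois towers of \cite{BBGS2}. We do not find the best
constants. In particular we settle neither Serre's question whether
$2g\sqrt q-D_q(g)$ is bounded for each fixed $g$, nor the question in
\cite{E6} whether $A^-(q)=\sqrt q-1$ for squares. Note that removing the
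dependence on $p$ from Theorem~\ref{odd}(1) would give $A(p)\geq c\sqrt p$,
whereas the lower bounds in \cite{Se} and \cite{E6} are of size $\log p$.

By a lemma from \cite{E6}, recalled in Section~\ref{Known}, it suffices to
find one good curve with genus of each order of magnitude. Our main tool for
this is an isogeny of elliptic curves over a subfield of $\F_q$. Its degree
can be prescribed up to a bounded factor, whatever the factorization of
$q-1$. In Section~\ref{Small} we use the associated rational function to
treat genera up to about $\sqrt q$. In Section~\ref{Large} the same isogenies
fill the gaps between consecutive levels of the towers of \cite{BBGS}, and
the theorems are deduced.

\section{Known bounds}\label{Known}
If $Y\to X$ is a separable double cover over $\F_q$ and $Y'\to X$ is its
quadratic twist, then $\#Y(\F_q)+\#Y'(\F_q)=2\#X(\F_q)$. Hence one of $Y$,
$Y'$ has at least as many rational points as $X$. Taking $X=\PP^1$ shows that
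$D_q(g)\geq0$. The next lemma is a weak form of a result in \cite{E6}. We
include the proof for convenience.

\begin{lem}\label{raise}
Let $X/\F_q$ be a curve of genus $h$. Then $N_q(g)\geq\#X(\F_q)$ for every
$g\geq8h$.
\end{lem}

\begin{proof}
We may assume that $h\geq1$ and that $X$ has a rational point $P$. Put
$d=g-2h+1\geq6h+1$. By the Hurwitz formula and the remark above, it is enough
to find a double cover of $X$ whose different has degree $2d$.

If $q$ is even, take $y^2+y=f$, where $f$ has a pole of order $2d-1$ at $P$
and no other pole. Such an $f$ exists by Riemann--Roch.

Let $q$ be odd. By \cite[Cor.~5.2.10]{St}, the number of closed points of
degree $d$ on $X$ is at least
$$\frac{q^d-(2+7h)q^{d/2}}{d}\geq\frac{3^d}{2d}>2^{2h}.$$
The group $\operatorname{Pic}^0(X)/2\operatorname{Pic}^0(X)$ has order at most
$2^{2h}$. So there are closed points $P_1\neq P_2$ of degree $d$, a divisor
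$B$, and a function $f$ with divisor $P_1-P_2+2B$. Take $y^2=f$.
\end{proof}

\begin{lem}\label{bounded}
One has $D_q(g)\geq1$ for all $q$ and all $g\geq1$. Moreover, there is an
absolute constant $c_0>0$ with $D_q(g)\geq c_0\sqrt q$ for all $q$ and all
$g\geq1$.
\end{lem}

\begin{proof}
For odd $q$ consider $y^2=f(x)$ with $f$ irreducible of degree $2g+1$, and for
even $q$ consider $y^2+y=x^{2g-1}+1/x$. These curves have genus $g$, and their
number of rational points differs in parity from $q+1$. Twisting if necessary,
we get $D_q(g)\geq1$.

By \cite{BHLR}, for fixed $g$ the quotient $D_q(g)/\sqrt q$ tends to $2g$ as
$q\to\infty$. This gives the second assertion for $g\leq7$. For $g\geq8$,
Lemma~\ref{raise} gives $D_q(g)\geq D_q(1)$.
\end{proof}

\section{Curves of small genus}\label{Small}
We begin by finding isogenies of every size.

\begin{lem}\label{subgroup}
Let $r\geq100$ be a prime power, and let $\theta$ be a real number with
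$1\leq\theta\leq r$. There are an elliptic curve $E_0/\F_r$ and a subgroup
$K\subset E_0(\F_r)$ whose order $e$ satisfies $\theta/16<e\leq\theta$.
\end{lem}

\begin{proof}
Choose $l\in\{2,3\}$ not dividing $r$, and let $k$ be the power of $l$ with
$\sqrt r/3<k\leq\sqrt r$. The interval $[r+1-2\sqrt r,\,r+1+2\sqrt r]$
contains two consecutive multiples of $k$. For at least one of them, say $N$,
the number $r+1-N$ is prime to $r$. Every integer which is prime to $r$ and
has absolute value at most $2\sqrt r$ is the trace of an elliptic curve over
$\F_r$ \cite[Thm.~4.1]{Wat}. So $N=\#E_0(\F_r)$ for some $E_0$. Note that
$0.81r\leq N\leq1.21r$. The terms of the sequence
$$1,\ l,\ l^2,\ \ldots,\ k,\ N/k,\ lN/k,\ \ldots,\ N$$
divide $N$, so they are orders of subgroups of $E_0(\F_r)$. Each is at most
$16$ times its predecessor, and $N>r/16$. Let $e$ be the last term which is
at most $\theta$.
\end{proof}

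For $r$, $E_0$, $K$ and $e$ as in the lemma we use the following notation,
both here and in Section~\ref{Large}. Let
$$\phi:E_0\to E:=E_0/K$$
be the quotient isogeny, which is \'etale of degree $e$. Write $\pi$ for the
$r$th power Frobenius endomorphism of either curve. Let $\xi_0:E_0\to\PP^1$
and $\xi:E\to\PP^1$ be the quotient maps by $\pm1$, defined over $\F_r$. The
map $\xi$ has at most four branch points, so we can choose the coordinate on
its target such that $0$, $1$ and $\infty$ are not among them. There is a
rational function $\rho\in\F_r(x)$ of degree $e$ with
$$\rho\circ\xi_0=\xi\circ\phi.$$
Since $\xi\circ\phi$ is \'etale above $\infty$, all poles of $\rho$ are simple.

\begin{lem}\label{T}
At least $4er/5$ points $R\in E_0(\F_{r^2})$ satisfy
$\xi(\phi(R))\in\PP^1(\F_r)$.
\end{lem}

\begin{proof}
The isogeny $\pi+1$ is separable of degree at least $(\sqrt r-1)^2\geq4r/5$.
So at least $4er/5$ geometric points $R$ of $E_0$ satisfy $(\pi+1)R\in K$.
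Since $\pi-1$ kills $K$, such a point has $(\pi^2-1)R=0$, that is,
$R\in E_0(\F_{r^2})$. Moreover $\pi(\phi(R))=-\phi(R)$, so $\xi(\phi(R))$ is
fixed by the $r$th power map.
\end{proof}

Thus $\rho$ sends unusually many elements of $\F_{r^2}$ into the subfield
$\F_r$. A double cover of the line which is defined over $\F_r$ splits over
$\F_{r^2}$ at every $\F_r$-rational point where it is unramified. On average
this produces about $r$ extra points, an effect studied by Brock and Granville
\cite{BG}. Pulling back along $\rho$ amplifies it by a factor of size $e$.

\begin{prop}\label{lattes}
Let $q=r^2$, and assume in the situation above that $e\geq10$. Then some
double cover of $\PP^1$ has genus less than $e$ and at least $q+1+er/4$ points
over $\F_q$.
\end{prop}

\begin{proof}
Let $U$ be the set of points of $\PP^1(\F_q)$ which are not poles of $\rho$,
and let $M$ be the number of $x\in U$ with $\rho(x)\in\F_r$. Then
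$\#U\geq q+1-e$. Since $\xi_0$ has degree $2$, Lemma~\ref{T} gives
$M\geq2er/5-e\geq0.39er$.

If $q$ is odd, let $\eta$ be the quadratic character of $\F_q$, with
$\eta(0)=0$. For $a\in\F_r$ put
$$Y_a:\;y^2=\rho(x)-a,\qquad \epsilon_a(z):=\eta(z-a).$$
If $q$ is even, put for $a\in\F_r^*$
$$Y_a:\;y^2+y=a\rho(x),\qquad \epsilon_a(z):=(-1)^{\Tr_{\F_q/\F_2}(az)}.$$
The function $\rho$ has exactly $e$ poles, all simple. So in both cases the
equation defines a geometrically irreducible curve of genus at most $e-1$.
Its smooth projective model, again denoted $Y_a$, satisfies
$$\#Y_a(\F_q)\geq\sum_{x\in U}\bigl(1+\epsilon_a(\rho(x))\bigr)-e.$$
Here the last term allows for the zeros of $\rho-a$ when $q$ is odd.

For $z\in\F_q$ we have
$$\sum_a\epsilon_a(z)=
\begin{cases}r-1&\text{if }z\in\F_r,\\-1&\text{otherwise.}\end{cases}$$
For odd $q$ this holds because $\eta(z-a)$ is the quadratic character of
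$\F_r$ evaluated at $(a-z)(a-z^r)$, a monic quadratic polynomial in $a$ which
has a double root exactly when $z\in\F_r$. For even $q$ it holds because
$\Tr_{\F_q/\F_2}(az)=\Tr_{\F_r/\F_2}(a(z+z^r))$.

Averaging over $a$, we find a value of $a$ for which
\begin{align*}
\#Y_a(\F_q)-q-1&\geq\Bigl(1-\frac1r\Bigr)M-\frac{q+1}{r-1}-2e\\
&\geq0.386er-1.02r-0.02er\geq er/4.\qedhere
\end{align*}
\end{proof}

Suppose that $q=r^2$ with $r\geq160$, and that $g\geq1280$. Apply
Lemma~\ref{subgroup} with $\theta=\min(g/8,r)$, so that $e>\theta/16\geq10$.
Proposition~\ref{lattes} and Lemma~\ref{raise} then give
\begin{equation}\label{smallsq}
D_q(g)\geq2^{-9}\min(g,8r)\,r.
\end{equation}

For odd powers of $p$ we use curves attached to quadratic forms, of the kind
studied by Van der Geer and Van der Vlugt \cite{GV}.

\begin{prop}\label{AS}
Let $q=p^{2m+1}$ and $1\leq h\leq m$. There is a curve over $\F_q$ of genus
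at most $p^{h+1}/2$ with at least $q+1+\frac12p^h\sqrt q$ rational points.
\end{prop}

\begin{proof}
Write $n=2m+1$ and $\Tr=\Tr_{\F_q/\F_p}$, and let $\zeta$ be a primitive
complex $p$th root of unity. Put $k=2$ if $p$ is odd and $k=3$ if $p=2$. Then
$Q(v):=\Tr(v^k)$ is a quadratic form in $2m+1$ variables over $\F_p$, so it
vanishes on some subspace of dimension $m$. Choose a subspace $U$ of dimension
$h$ on which $Q$ vanishes. Its orthogonal $U^\perp$ for the polar form of $Q$
contains $U$ and has codimension at most $h$. Choose a subspace $V$ of
dimension $n-h$ with $U\subset V\subset U^\perp$.

The function $\zeta^{Q}$ on $V$ factors through $V/U$. By Parseval's identity
on $V/U$, there is an $a\in\F_q$ with
$$\Bigl|\sum_{v\in V}\zeta^{\Tr(v^k+av)}\Bigr|\geq p^h\cdot p^{(n-2h)/2}
=\sqrt q.$$
Let $P(x)=\prod_{v\in V}(x-v)$. The additive polynomials over $\F_q$ form a
ring without zero divisors under composition. Division with remainder in this
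ring gives $x^q-x=L\circ P$, where $L=\sum_{i=0}^hl_ix^{p^i}$ and
$l_0l_h\neq0$. Since $x^q-x$ is central, also $P\circ L=x^q-x$. Therefore $L$
maps $\F_q$ into $V$. Counting shows that it maps onto $V$, with fibres of
size $p^h$.

Put $f=L^k+aL$, and for $j\in\F_p$ let $n_j$ be the number of $x\in\F_q$ with
$\Tr f(x)=j$. Then
$$\sum_j|n_j-q/p|\geq\Bigl|\sum_jn_j\zeta^j\Bigr|\geq p^h\sqrt q.$$
The numbers $n_j-q/p$ add up to zero, so one of them is at least
$p^h\sqrt q/(2p)$. For this $j$, pick $b\in\F_q$ of trace $j$ and consider
$$y^p-y=f(x)-b.$$
Substitutions $y\mapsto y+\gamma x^i$ remove the nonconstant monomials whose
exponent is divisible by $p$. The right hand side then has leading term
$2l_0l_hx^{p^h+1}$ if $p$ is odd, and $l_0l_h^2x^{2^{h+1}+1}$ if $p=2$. So we
have a curve of genus $(p-1)p^h/2$, respectively $2^h$. It has $1+pn_j$
rational points.
\end{proof}

Suppose that $q=p^{2m+1}$ with $m\geq1$, and that $g\geq4p^2$. Take the
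largest $h\leq m$ with $4p^{h+1}\leq g$. Proposition~\ref{AS} and
Lemma~\ref{raise} give
\begin{equation}\label{smallodd}
D_q(g)\geq\tfrac12\min\bigl(g/(4p^2),\,p^m\bigr)\sqrt q.
\end{equation}

\section{Constructions of curves of large genus}\label{Large}
Until the proofs of the theorems at the end of this section, $q$ is not a
prime. We define $\ell$, $s$ and $t$ by the following table, so that $q=st$
and $2\leq s\leq t$.
$$\begin{array}{c||c|c|c}
q&\ell&s&t\\\hline
r^2&r&r&r\\
p^{2m+1}&p&p^m&p^{m+1}
\end{array}$$
By a {\sl cover} we mean a curve $X/\F_q$ together with a finite separable
morphism $X\to\PP^1$. If the morphism has degree $d$, we put
$$\delta(X):=\frac{2g(X)-2}{d}+2,$$
which is the degree of the different divided by $d$.

\begin{lem}\label{product}
If two covers $X$ and $Z$ have no common branch point, then
$X\times_{\PP^1}Z$ is a cover. Its degree is the product of the two degrees,
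and $\delta(X\times_{\PP^1}Z)=\delta(X)+\delta(Z)$.
\end{lem}

\begin{proof}
Over $\overline{\F}_q$, the Galois closures of the two function fields
intersect in an everywhere unramified extension of the rational function
field. Such an extension is trivial, so the fibre product is geometrically
irreducible. Above every point of $\PP^1$ one of the two covers is \'etale.
This gives smoothness and the formula for the different.
\end{proof}

We need the following result on the towers of \cite{BBGS}, which for squares
go back to Garcia and Stichtenoth \cite{GS}. Write $s=\ell^j$ and $t=\ell^k$,
and note that $j$ and $k$ are coprime. The tower in question is defined
recursively by
$$\sum_{i=0}^{j-1}(y/x^t)^{\ell^i}+\sum_{i=0}^{k-1}(y^s/x)^{\ell^i}=1.$$

\begin{prop}[Bassa, Beelen, Garcia, Stichtenoth]\label{tower}
For every $i\geq0$ there is a cover $X_i$ of degree $(q/\ell)^i$ which is
unramified outside $\{0,\infty\}$, in which every point of $\F_q^*$ splits
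completely, and which satisfies
$$2g(X_i)-2\leq(q/\ell)^i\Bigl(\frac{q-1}{s-1}+\frac{q-1}{t-1}\Bigr).$$
\end{prop}

In particular $\delta(X_i)\leq4t+2\leq5t$. Consecutive degrees in this tower
differ by the unbounded factor $q/\ell$. The next proposition supplies covers
of all the sizes in between.

\begin{prop}\label{fill}
For every real number $\theta$ with $1\leq\theta\leq q/\ell$ there is a cover
$Z$ of degree at most $4\theta$ such that
\begin{itemize}
\item[(a)] $Z$ is unramified above $0$ and $\infty$;
\item[(b)] $\delta(Z)\leq8t$;
\item[(c)] at least $2^{-9}q\theta$ rational points of $Z$ lie above $\F_q^*$.
\end{itemize}
\end{prop}

\begin{proof}
Let $z$ be the coordinate on the line which is to be covered. There are two
cases.

\medskip
(1). Let $q=r^2$, so that $\theta\leq r$. If $r<100$, take $Z=\PP^1$.
Otherwise apply Lemma~\ref{subgroup} to $r$ and $\theta$, and put
$$Z:=\{(z,R)\in\PP^1\times E_0\;:\;z^{r+1}=\xi(\phi(R))\}.$$
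The maps $z\mapsto z^{r+1}$ and $\xi\circ\phi$ have no common branch point, so
$Z$ is a curve by Lemma~\ref{product}. It covers the $z$-line with degree
$2e\leq2\theta$, and (a) holds. The cover $\xi\circ\phi$ has $\delta=2$, and
each of its branch points has $r+1$ distinct preimages on the $z$-line. Hence
$\delta(Z)=2(r+1)$, which gives (b).

By Lemma~\ref{T}, at least $4er/5-4e\geq er/2$ points $R\in E_0(\F_q)$ have
$\xi(\phi(R))\in\F_r^*$. Every element of $\F_r^*$ is the norm $z^{r+1}$ of
$r+1$ elements $z\in\F_q^*$. This yields at least $eq/2\geq q\theta/32$
rational points, and (c) follows.

\medskip
(2). Let $q=p^{2m+1}$. Write $\theta=p^\nu u$, with an integer
$0\leq\nu\leq2m$ and a real number $1\leq u<p$. We construct a cover $Z'$ for
the factor $p^\nu$ and a cover $Z''$ for the factor $u$. Both constructions
rest on the identity
\begin{equation}\label{conj}
(w^{t+1})^s=w^{s+1}\qquad\text{for }w\in\F_q.
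\end{equation}

Choose an $\F_p$-subspace $W\subset\F_q$ of dimension $\nu$, put $w=1/(z-1)$,
and define $Z'$ by the equations
$$y_a^p-y_a=aw^{t+1}-a^sw^{s+1},$$
with $a$ running through a basis of $W$. The right hand side is $\F_p$-linear
in $a$, and for $a\neq0$ its degree $t+1$ is prime to $p$. So $Z'$ is a cover
of degree $p^\nu$, unramified outside $z=1$, and the conductor-discriminant
formula gives $\delta(Z')\leq t+2$. By \eqref{conj}, the right hand side has
trace zero to $\F_p$ when $w\in\F_q$. So every $z\in\F_q\setminus\{1\}$ splits
completely in $Z'$.

We claim that there is a cover $Z''$ of degree at most $4u$, unramified above
$0$, $1$ and $\infty$, which has $\delta(Z'')\leq4t+4$ and at least $2^{-9}qu$
rational points above $\F_q\setminus\{0,1\}$. Granting this,
Lemma~\ref{product} shows that $Z:=Z'\times_{\PP^1}Z''$ has all the required
properties.

If $p<100$, take $Z''=\PP^1$. Otherwise apply Lemma~\ref{subgroup} with $r=p$
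and with $u$ in the role of $\theta$. So $u/16<e\leq u$, and $\pi$ is now the
$p$th power Frobenius. Consider the double covers
$$Y_1:\;\xi(P)=z^{t+1},\qquad Y_2:\;\xi(P')=z^{s+1}\qquad(P,P'\in E)$$
of the $z$-line. They have $4(t+1)$ and $4(s+1)$ branch points, none of which
is $0$, $1$ or $\infty$. As these two numbers differ, the normalization $Y$ of
their fibre product is a cover of degree $4$. Its ramification indices are at
most $2$, so $\delta(Y)\leq2(t+1)+2(s+1)\leq4t+4$. Let $\widetilde Y\to Y$ be
the pull-back of $\phi:E_0\to E$ along the morphism
$$Y\to E,\qquad(z,P,P')\mapsto P'-P.$$
This is an \'etale torsor under $K$.

We show that $\widetilde Y$ has at most $16$ geometric components. In this
paragraph we work over $\overline{\F}_q$. The isogeny $\phi$ makes $K$ a
quotient of the fundamental group of $E$. So a character $\chi$ of $K$ can be
pulled back along any morphism $Y\to E$, and since $\phi$ is a homomorphism,
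sums of morphisms correspond to products of characters. The number of
components of $\widetilde Y$ therefore equals the number of $\chi$ with
$P'^*\chi=P^*\chi$. For such a $\chi$, the automorphism
$(z,P,P')\mapsto(z,-P,P')$ of $Y$ shows that also $P'^*\chi=P^*\chi^{-1}$. So
$P^*\chi^2$ is trivial on $Y$. Since $Y\to Y_1$ has degree $2$, it follows
that $P^*\chi^4$ is trivial on $Y_1$. But $Y_1\to E$ is totally ramified above
the zeros of $\xi$, so it induces a surjection of fundamental groups. Hence
$\chi^4=1$. The group $K$ is generated by two elements, so there are at most
$16$ such characters.

Next we count rational points on $\widetilde Y$. Let $\Sigma$ consist of $0$,
$1$, $\infty$ and the four branch points of $\xi$. The greatest common divisor
of $t+1$ and $q-1$ divides $\gcd(p^{2m+2}-1,p^{2m+1}-1)=p-1$, so it equals $2$.
Therefore $z^{t+1}$ and $z^2$ take the same values on $\F_q^*$, with the same
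multiplicities. The curve $\xi(P)=z^2$ has genus $3$, and at most $28$ of its
points have $\xi(P)\in\Sigma$. By the Hasse--Weil bound, there are at least
$$q+1-6\sqrt q-28\geq q/2$$
pairs $(z,P)\in\F_q\times E(\F_q)$ with $\xi(P)=z^{t+1}\notin\Sigma$. Note
that $z\neq0,1$ for these pairs.

Given such a pair, put $P':=\pi^m(P)$. By \eqref{conj} we have
$\xi(P')=\xi(P)^s=z^{s+1}$. This value is not in $\Sigma$, since $\Sigma$ is
stable under Frobenius. So $(z,P,P')$ is a rational point of $Y$. Because
$\pi-1$ kills $K$, there is an isogeny $\psi:E\to E_0$ over $\F_p$ with
$\psi\phi=\pi-1$ on $E_0$, and then $\phi\psi=\pi-1$ on $E$. Consequently
$$P'-P=(\pi-1)(1+\pi+\cdots+\pi^{m-1})P\in\phi(E_0(\F_q)).$$
The points of $K$ are rational, so all $e$ points of $\widetilde Y$ above
$(z,P,P')$ are rational.

We have found at least $eq/2$ rational points of $\widetilde Y$ above
$\F_q\setminus\{0,1\}$. Some geometric component $Z''$ contains at least
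$eq/32\geq2^{-9}qu$ of them. The components are disjoint, so $Z''$ is defined
over $\F_q$. It is \'etale over $Y$ of degree at most $e$. Hence it has degree
at most $4u$ over the $z$-line, it has the same branch points as $Y$, and
$\delta(Z'')=\delta(Y)$. This proves the claim.
\end{proof}

\begin{prop}\label{large}
If $q$ is not a prime, then $N_q(g)\geq2^{-17}sg$ for every $g$.
\end{prop}

\begin{proof}
If $g<208t$, this follows from $N_q(g)>q=st$. Otherwise write
$$\frac{g}{208t}=(q/\ell)^i\,\theta,\qquad i\geq0,\quad1\leq\theta<q/\ell.$$
Take $X_i$ from Proposition~\ref{tower} and $Z$ from Proposition~\ref{fill},
and put $X:=X_i\times_{\PP^1}Z$. By Lemma~\ref{product}, this is a cover of
degree $d\leq g/(52t)$ with $\delta(X)\leq13t$. Its genus is therefore at most
$d\,\delta(X)/2\leq g/8$. The points of $\F_q^*$ split completely in $X_i$, so
$$\#X(\F_q)\geq(q/\ell)^i\cdot2^{-9}q\theta=\frac{sg}{2^9\cdot208}
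\geq2^{-17}sg.$$
Now apply Lemma~\ref{raise}.
\end{proof}

If $g\geq2^{19}t$, then $q+1\leq2st\leq2^{-18}sg$. So the proposition gives
\begin{equation}\label{largeg}
D_q(g)\geq2^{-18}sg\qquad\text{for }g\geq2^{19}t.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{square}]
The upper bound is that of Hasse and Weil, and the case $g=0$ is trivial. Let
$q=r^2$ and $g\geq1$. If $g\geq2^{19}r$, use \eqref{largeg}. If
$1280\leq g<2^{19}r$ and $r\geq160$, then $\min(g,8r)\geq2^{-16}g$, and
\eqref{smallsq} gives $D_q(g)\geq2^{-25}gr$. In the remaining cases
$g<2^{27}$, and Lemma~\ref{bounded} gives $D_q(g)\geq2^{-27}c_0\,gr$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{odd}]
Part (2) is contained in Proposition~\ref{large}. In part (1), even powers of
$p$ are covered by Theorem~\ref{square}. The single field $\F_p$ is covered by
the inequality $A^-(p)>0$ of \cite{E6}, together with the inequality
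$D_p(g)\geq1$ of Lemma~\ref{bounded}.

Let $q=p^{2m+1}$ with $m\geq1$, and let $g\geq1$. If $g\geq2^{19}p^{m+1}$,
then \eqref{largeg} gives $D_q(g)\geq2^{-18}g\sqrt{q/p}$. If
$4p^2\leq g<2^{19}p^{m+1}$, then \eqref{smallodd} gives
$D_q(g)\geq2^{-20}g\sqrt q/p^2$. Finally, if $g<4p^2$, then
Lemma~\ref{bounded} gives $D_q(g)\geq c_0\,g\sqrt q/(4p^2)$.
\end{proof}

We end with a word on why elliptic curves appear. If $e$ divides $r+1$, the
monomial $x^e$ sends $e(r-1)$ elements of $\F_{r^2}^*$ into $\F_r$, and it can
play the part of $\rho$ in Section~\ref{Small}. In the same way, Kummer covers
can replace the isogenies in Proposition~\ref{fill} whenever $r+1$,
respectively $p-1$, has a divisor of the right size. But the one-dimensional
tori over $\F_r$ offer only the two group orders $r\pm1$. Elliptic curves
offer enough orders in the Hasse interval that we can choose one with divisors
of every size, and this is what makes the constant in Theorem~\ref{square}
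absolute. Lenstra's factoring method \cite{Le} exploits the same freedom.

\begin{thebibliography}{99}
\bibitem{BBGS} A.~Bassa, P.~Beelen, A.~Garcia and H.~Stichtenoth,
Towers of function fields over non-prime finite fields,
{\sl Mosc. Math. J.} {\bf 15} (2015), 1--29.

\bibitem{BBGS2} A.~Bassa, P.~Beelen, A.~Garcia and H.~Stichtenoth,
Galois towers over non-prime finite fields,
{\sl Acta Arith.} {\bf 164} (2014), 163--179.

\bibitem{BHLR} J.~Bergstr\"om, E.W.~Howe, E.~Lorenzo Garc\'{\i}a and
C.~Ritzenthaler, Lower bounds on the maximal number of rational points on
curves over finite fields,
{\sl Math. Proc. Cambridge Philos. Soc.} {\bf 176} (2024), 213--238.

\bibitem{BG} B.W.~Brock and A.~Granville,
More points than expected on curves over finite field extensions,
{\sl Finite Fields Appl.} {\bf 7} (2001), 70--91.

\bibitem{DV} V.G.~Drinfeld and S.G.~Vl\u{a}du\c{t},
The number of points of an algebraic curve,
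{\sl Funct. Anal. Appl.} {\bf 17} (1983), 53--54.

\bibitem{E6} N.D.~Elkies, E.W.~Howe, A.~Kresch, B.~Poonen, J.L.~Wetherell and
M.E.~Zieve, Curves of every genus with many points, II: Asymptotically good
families, {\sl Duke Math. J.} {\bf 122} (2004), 399--422.

\bibitem{GS} A.~Garcia and H.~Stichtenoth,
A tower of Artin--Schreier extensions of function fields attaining the
Drinfeld--Vl\u{a}du\c{t} bound,
{\sl Invent. Math.} {\bf 121} (1995), 211--222.

\bibitem{GV} G.~van der Geer and M.~van der Vlugt,
Reed--Muller codes and supersingular curves~I,
{\sl Compositio Math.} {\bf 84} (1992), 333--367.

\bibitem{Ih} Y.~Ihara,
Some remarks on the number of rational points of algebraic curves over finite
fields, {\sl J. Fac. Sci. Univ. Tokyo} {\bf 28} (1981), 721--724.

\bibitem{Le} H.W.~Lenstra, Jr.,
Factoring integers with elliptic curves,
{\sl Ann. of Math.} {\bf 126} (1987), 649--673.

\bibitem{Se} J-P.~Serre,
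{\sl Rational points on curves over finite fields},
Documents Math\'ematiques {\bf 18}, Soc. Math. France, 2020.

\bibitem{St} H.~Stichtenoth,
{\sl Algebraic function fields and codes}, second edition, Springer, 2009.

\bibitem{Top} J.~Top,
Curves of genus 3 over small finite fields,
{\sl Indag. Math.} {\bf 14} (2003), 275--283.

\bibitem{TVZ} M.A.~Tsfasman, S.G.~Vl\u{a}du\c{t} and Th.~Zink,
Modular curves, Shimura curves, and Goppa codes, better than
Varshamov--Gilbert bound, {\sl Math. Nachr.} {\bf 109} (1982), 21--28.

\bibitem{Wat} W.C.~Waterhouse,
Abelian varieties over finite fields,
{\sl Ann. Sci. \'Ecole Norm. Sup.} (4) {\bf 2} (1969), 521--560.
\end{thebibliography}

\end{document}
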